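# Blow-up from small analytic data, and solvability without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Métivier proved that an analytic quasilinear system with a non-real characteristic has no Hölder continuous flow in Sobolev spaces. Morisse extended this to some Gevrey classes. We prove a stronger statement for every analytic, possibly fully nonlinear, system with a non-real characteristic. Arbitrarily small analytic perturbations of the data produce a deviation of fixed size, and blow-up of a derivative, at any prescribed small time. Thus existence and uniqueness alone force hyperbolicity, in $C^\infty$ and in every non-analytic Gevrey class. Uniqueness cannot be dropped: we exhibit a non-hyperbolic quadratic system with a smooth solution for all smooth data.

## 1. Introduction

Consider the Cauchy problem
$$\partial_tu=F(t,x,u,\partial_xu),\qquad u|_{t=0}=h,\qquad x\in\mathbb R^n,\ u\in\mathbb R^N. \tag{1}$$
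The system is *non-hyperbolic* at a point $(t,x,u,p)$ if $\sum_j\xi_j\partial_{p_j}F$ has a non-real eigenvalue there for some $\xi\in\mathbb R^n$.

Put $\ell=0$ if the system is quasilinear, and $\ell=1$ otherwise. Write $\nabla=\nabla_{t,x}$ and $B_r=\{|x|<r\}$. We use the lens domains and Gevrey norms
$$\Omega_{T,\delta}=\{t\ge0,\ |x|^2<\delta(T-t)\},\qquad \|h\|_{\sigma,L}=\sup_\beta\frac{\|\partial^\beta h\|_\infty}{L^{|\beta|}\,|\beta|!^{1/\sigma}} .$$
Here $0<\sigma<1$; the value $\sigma=1$ corresponds to analytic functions.

### Known results

For linear systems, the Lax–Mizohata theorem says that hyperbolicity is necessary for well-posedness in $C^\infty$. For general nonlinear systems that are non-hyperbolic at the initial point, the best results I know are the following.

1. **Métivier** [M05, Theorem 3.2]. For analytic quasilinear systems there are exact solutions that violate every Hölder estimate from $H^m$ to $L^2$ on shrinking lenses. These solutions still converge uniformly to the reference solution.
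2. **Morisse** [Mo]. Hölder estimates also fail for Gevrey data of index $\sigma<1/(m_0+1)$, where $m_0$ is the multiplicity of the most unstable eigenvalue. Additional spectral hypotheses give $\sigma<1/2$ or $\sigma<2/3$.
3. **Lerner, Nguyen and Texier** [LNT]. For smooth quasilinear systems, no choice of solutions is $\alpha$-Hölder from $H^m$ to $W^{1,\infty}$ at a reference solution if $\alpha>1/2$. They describe this restriction on $\alpha$ as technical.
4. **Métivier** [M05, §4] and **Ndoumajoud and Texier** [NT]. For smooth $F$ and $1+n/2<s\le s'<2s-1-n/2$, some $H^{s'}$ data have no local $H^s$ solution. The upper bound on $s'$ can be removed, for $s>2+n/2$, when the real eigenvalues are semisimple and of constant multiplicity.

More is known for complex scalar equations [M05, §2], [LMX].

### New results

**Theorem A.** *Let $\varphi$ be a real analytic solution of the system near $(0,0)$. Assume that $F$ is real analytic near $(0,0,\varphi(0,0),\partial_x\varphi(0,0))$ and that the system is non-hyperbolic at this point. Then there are $r,T_0,c,C>0$ and $b\in\mathbb R^n$ with the following property.*

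*For every $T\in(0,T_0]$ and every $\lambda\ge T^{-1/2}$, there is a real analytic solution $u=\varphi+w$ on $[0,T)\times\overline B_r$ such that:*

**(a)** *$w(0,\cdot)$ is holomorphic in $\{x\in\mathbb C^n:\operatorname{dist}(x,B_r)<cT\}$ and is bounded there by $Ce^{-\lambda\sqrt T}$.*

**(b)** *$|\nabla^jw|\le Ce^{-\lambda\sqrt{T-t}}$ for $j\le\ell$, and $|\nabla^{\ell+1}w|\le C\lambda(T-t)^{-1/2}$.*

**(c)** *At the points $x=(T-t)b$ with $0<T-t\le\lambda^{-2}$,*
$$|w|\ge c\lambda^{-2\ell},\qquad |\nabla^\ell w|\ge c,\qquad |\nabla^{\ell+1}w|\ge c\lambda(T-t)^{-1/2}.$$

Nothing is assumed about multiplicities. As $\lambda\to\infty$ with $T$ fixed, the initial perturbation tends to zero in an analytic norm. The deviation $c$ and the blow-up time $T$ stay fixed.

**Corollary B.** *Let $\sigma\in(0,1)$ and $L>0$ be arbitrary.*

**(i)** *In Theorem A, fix $\delta>0$ and a sufficiently small $T$. Then $w(0,\cdot)|_{B_{r/2}}$ has a compactly supported extension $h_\lambda$ such that, for large $\lambda$,*
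$$\|h_\lambda\|_{\sigma,L}\le C_Te^{-\lambda\sqrt T},\qquad \|w\|_{L^2(\Omega_{T,\delta})}\ge c'\lambda^{-n-1-2\ell},\qquad \|\nabla^\ell w\|_{L^\infty(\Omega_{T,\delta})}\ge c.$$
*In particular, $\|w\|_{L^2(\Omega_{T,\delta})}/\|h_\lambda\|_{\sigma,L}^\alpha\to\infty$ for every $\alpha>0$.*

**(ii)** *Let $F$ be analytic and let $k\ge\ell+1$. Let $\mathcal Y$ be either $C^\infty(\overline B_1)$ or the $\|\cdot\|_{\sigma,L}$-closure of the functions on $\overline B_1$ that have finite norm and are analytic near $0$. Let $\mathcal O\subset\mathcal Y$ be the open set of $h$ such that the system is non-hyperbolic at $(0,0,h(0),\partial_xh(0))$. Then at least one of the following holds.*

- *The data in $\mathcal O$ that have a $W^{k,\infty}$ solution near the origin in $\{t\ge0\}$ form a meagre set.*
- *For every $\delta>0$ there are arbitrarily small $T$ for which some $h\in\mathcal O$ has two different $W^{k,\infty}$ solutions on $\Omega_{T,\delta}$, one of them analytic.*

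Part (i) contains Métivier's Theorem 3.2. It extends Morisse's instability to all $\sigma<1$, which is the full range allowed by the Cauchy–Kovalevskaya theorem. It also covers fully nonlinear systems, and shows that continuity itself fails. Part (ii) assumes no continuous dependence on the data.

The second alternative in (ii) does occur. Let $K=[0,1]_t\times[-1,1]^2_{x,y}\times(\mathbb R/2\pi\mathbb Z)_z$. For $U=(u,v)\in\mathbb C^2$, consider
$$u_{tt}-u_{xz}=uv+g_1,\qquad v_{tt}-v_{yz}=u\bar v+g_2,\qquad (U,U_t)|_{t=0}=(h_0,h_1). \tag{2}$$

**Theorem C.**

**(a)** *For all smooth $g,h_0,h_1$, problem (2) has a solution $U\in C^\infty(K)$.*

**(b)** *For every $k$ there is $m$ with the following property. Let $0<\alpha<1/2$ and $a:=\|(g,h_0,h_1)\|_{C^m}\le A$. Then the solution can be chosen with $\|U\|_{C^k}\le C(k,\alpha,A)\,a^\alpha$.*

**(c)** *For $g=h_0=h_1=0$ there is a smooth solution that does not vanish identically in any strip $0\le t<\varepsilon$.*

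To put (2) in the form (1), let $\Xi=\operatorname{diag}(\partial_x,\partial_y)$ and consider the system of twelve real equations
$$\partial_tU=U',\qquad \partial_tU'=\Xi U''+(uv,u\bar v),\qquad \partial_tU''=\partial_zU'. \tag{3}$$
Its symbol has eigenvalues $0$, $\pm\sqrt{\xi_1\xi_3}$ and $\pm\sqrt{\xi_2\xi_3}$, so it is non-hyperbolic everywhere. Given arbitrary data $(h_0,h_1,h_2)$, solve (2) with $g=\Xi(h_2-\partial_zh_0)$. Then $U'=U_t$ and $U''=\partial_zU+h_2-\partial_zh_0$ solve (3).

Local data can be cut off and periodized in $z$. By mollification and the Arzelà–Ascoli theorem, (b) extends to data of sufficiently high finite regularity. There are three consequences.

- Solvability for all smooth data does not imply hyperbolicity, even for semilinear polynomial systems with constant coefficients.
- In result 4, some upper bound on $s'$ in terms of $s$ is necessary for general systems.
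- In result 3, the threshold $1/2$ is sharp: the statement is false for every $\alpha<1/2$.

Theorem A requires analytic $F$, as results 1 and 2 do. I do not settle the endpoint $\alpha=1/2$ in result 3 or the optimal bound on $s'$ in result 4.

### Methods

Theorem A is proved by prescribing the singularity at time $T$ and solving a Goursat problem in a complex domain. Related ideas are the nonlinear Goursat problem [Wag], singular solutions along complex characteristics [HLW], and Nagumo's weighted Cauchy estimates as used in [Wal]. The new ingredient is the domain built in §2.

Theorem C uses an iteration of Nash's type [Na], with errors absorbed to high order in the spirit of Källén [Kä]. Non-uniqueness of smooth solutions of analytic systems was discovered by Métivier [M93]. In Theorem C(c), one of the two solutions is the Cauchy–Kovalevskaya solution $0$.

## 2. A gauge adapted to all characteristic directions

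On $\mathbb C^2$, with coordinates $(s,X)$, put $v_\pm=s\pm iX$ and $v=(v_+,v_-)$. Lengths are Euclidean in $v$. Complex conjugation of $(s,X)$ is the map $v^*=(\bar v_-,\bar v_+)$. Let $\Delta=\{v_+=v_-\}=\{X=0\}$, and let $P$ be the point $v=(1,1)$.

Let $\Sigma\subset\{|\operatorname{Im}\mu|\le1\}$ be a finite set that is invariant under conjugation and contains $\pm i$. For $\mu\in\Sigma$ put $V_\mu=\partial_s-\mu\partial_X$. In the coordinates $v$, this is the vector $(1-i\mu,\,1+i\mu)$.

**Lemma 1.** *There are a Lipschitz function $\psi:\mathbb C^2\to\mathbb R$, a constant $c>0$, and complex linear forms $h_\mu$ with $h_\mu(V_\mu)=1$, with the following properties. Put $\pi_\mu v=v-h_\mu(v)V_\mu$.*

1. *We have $\psi(v^*)=\psi(v)$, $\psi\ge|v|/4$ and $\psi\ge\operatorname{Re}v_\pm-|\operatorname{Im}v_\pm|$. Also $\psi=s$ for real $(s,X)$ near $P$.*
2. *$\ker h_{\pm i}=\Delta$.*
3. *Each $v$ is joined to $\pi_\mu v$ by a piecewise linear path in $v+\mathbb CV_\mu$, along which $\psi$ decreases at rate at least $c$ per unit length. The path depends continuously on $v$ and is constant if $h_\mu(v)=0$. Its conjugate is the path for $(v^*,\bar\mu)$.*

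**Proof.** *Step 1: a norm.* Let $m(v)=\max|v_\pm|$. For small $\delta>0$ put
$$\nu(v)=(1-\delta^2)m(v)+\delta|v_+-v_-|+\delta^2|v|/\sqrt2 .$$
This is a strictly convex complex norm, invariant under $*$, with $\nu(P)=1$. Since $\sqrt2\,m\le|v|+|v_+-v_-|$, we have $\nu\ge m+\frac\delta2|v_+-v_-|$.

For $\mu=\pm i$, let $\pi_\mu$ be the projection onto $\Delta$ along $V_\mu$. Thus $\pi_iv=(v_-,v_-)$ and $\pi_{-i}v=(v_+,v_+)$. On the line $v+\mathbb CV_\mu$, the convex function $m$ is minimal at $\pi_\mu v$. Hence $\nu$ decreases at rate at least $\delta-\delta^2$ along the segment from $v$ to $\pi_\mu v$.

Now let $\mu\ne\pm i$. The two components of $V_\mu$ are nonzero, and their real parts are nonnegative with sum $2$. So they lie in a common open half-plane bounded by a line through $0$. Therefore the minimum of $m$ on $P+\mathbb CV_\mu$ is less than $1$. Fix $\delta$ so small that the same holds for $\nu$, for all these $\mu$.

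Let $\pi_\mu v$ be the unique minimizer of $\nu$ on $v+\mathbb CV_\mu$. We have $\pi_\mu(\zeta v+\zeta'V_\mu)=\zeta\pi_\mu v$ for $\zeta,\zeta'\in\mathbb C$. As the dimension is two, $\pi_\mu$ is a linear projection along $V_\mu$ onto a complex line $H_\mu$. This defines $h_\mu$. Since $m(\pi_\mu P)\le\nu(\pi_\mu P)<1$,
$$\operatorname{Re}(\pi_\mu P-P)_\pm<0\qquad(\mu\neq\pm i). \tag{4}$$
In particular $H_\mu\ne\Delta$.

*Step 2: uniform descent.* For $v\ne\pi_\mu v$, let $e_\mu(v)$ be the unit vector in the direction $\pi_\mu v-v$. Define
$$\psi_0=\nu-\delta_1\sum_H\big(\varepsilon|v|-\operatorname{dist}(v,H)\big)_+ ,$$
where $H$ runs over the distinct lines among the $H_\mu$, $\mu\ne\pm i$.

In the direction $e_\mu$, the function $\operatorname{dist}(v,H_\mu)$ decreases at a constant rate $c_\mu>0$. Choose $\varepsilon<\min c_\mu/2$ so small that the cones $\Gamma_H=\{\operatorname{dist}(v,H)\le\varepsilon|v|\}$ meet each other and $\Delta$ only at $0$.

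We claim that, for small $\delta_1>0$, the one-sided directional derivatives satisfy
$$\psi_0'(v;e_\mu(v))\le-c_0<0\qquad(\mu\in\Sigma,\ v\ne\pi_\mu v). \tag{5}$$
For $\mu=\pm i$ this follows from Step 1. For $\mu\ne\pm i$ there are two cases.

- If $v\in\Gamma_{H_\mu}$, then $\nu$ is nonincreasing in the direction $e_\mu$. The term with $H=H_\mu$ contributes at most $-\delta_1c_\mu/2$, and the other terms vanish near $v$.
- If $v\notin\Gamma_{H_\mu}$, convexity gives $\nu'(v;e_\mu)\le(\nu(\pi_\mu v)-\nu(v))/|v-\pi_\mu v|$. By compactness and homogeneity, this is bounded above by a negative constant independent of $\delta_1$.

This proves (5). The subtracted terms vanish in a conic neighbourhood of $\Delta\setminus\{0\}$. So, for small $\delta_1$, we also have
$$\psi_0(P)=1,\qquad \psi_0\ge m+\tfrac\delta4|v_+-v_-|. \tag{6}$$

*Step 3: flattening near $P$.* For small $\kappa>0$ and $\zeta\in\mathbb C$, let $\Theta(\zeta)=\zeta-\kappa|\operatorname{Im}\zeta|$. Its inverse is $\zeta\mapsto\zeta+\kappa|\operatorname{Im}\zeta|$. Put
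$$\psi_1=\max_\pm\operatorname{Re}\Theta(v_\pm)+\tfrac\kappa2|\Theta(v_+)-\Theta(v_-)|,\qquad \psi=\max\{\psi_1,(1-\kappa)\psi_0\}.$$
At real points, $\psi_1=s-\kappa|X|+\kappa|X|=s$. Near $P$ we have $\psi=\psi_1$. Properties 1 and 2 follow. For property 3, it suffices to check that $\psi_0$ decreases at a uniform rate along the path, and that $\psi_1$ does so wherever $\psi=\psi_1$.

For $\mu\ne\pm i$, use the straight segment. Then (5) handles $\psi_0$. By (4), both functions $\operatorname{Re}v_\pm$ decrease at a uniform rate in the direction $e_\mu$ on some conic neighbourhood $\Gamma$ of the ray $\mathbb R_+P$. The function $\psi_1$ is the maximum of two functions that differ from $\operatorname{Re}v_\pm$ by $O(\kappa)$-Lipschitz terms. So it also decreases uniformly on $\Gamma$ when $\kappa$ is small.

By (6), the inequality $\max\operatorname{Re}v_\pm\ge\psi_0$ holds only on that ray. Compactness of the unit sphere then gives $\{\psi=\psi_1\}\subset\Gamma\cup\{0\}$ for small $\kappa$, as required.

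For $\mu=-i$, keep $v_+$ fixed and use the path
$$v_-(\tau)=\Theta^{-1}\big(\Theta(v_-)+\tau Z\big),\qquad Z=\Theta(v_+)-\Theta(v_-),\quad 0\le\tau\le1 .$$
Its velocity is $Z+O(\kappa|Z|)$, and $v_+-v_-(\tau)=(1-\tau)(Z+O(\kappa|Z|))$. So its unit tangent is $e_\mu+O(\kappa)$. By (5), $\psi_0$ decreases at rate at least $c_0/2$ if $\kappa$ is small.

The first term of $\psi_1$ is nonincreasing along this path, because $\operatorname{Re}\Theta(v_-(\tau))$ moves monotonically to $\operatorname{Re}\Theta(v_+)$. The second term equals $\frac\kappa2(1-\tau)|Z|$. Hence $\psi_1$ decreases at rate at least $\kappa/4$. For $\mu=i$, exchange $v_+$ and $v_-$.

The remaining assertions in property 3 are clear from the construction. ∎

## 3. Proof of Theorem A

Subtracting $\varphi$, we may assume $\varphi=0$ and $F(t,x,0,0)=0$. After a rotation in $x$, the matrix $A_1=\partial_{p_1}F(0)$ has a non-real eigenvalue. Let $\beta+i\gamma$ be an eigenvalue with maximal imaginary part $\gamma>0$. Write the Jordan decomposition
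$$\gamma^{-1}(A_1-\beta)=S+\mathcal N,$$
with $S$ real semisimple and $\mathcal N$ real nilpotent. The spectrum $\Sigma$ of $S$ satisfies the hypotheses of §2. Let $\Pi_\mu$ be the spectral projections of $S$.

### 3.1 A right inverse that gains one derivative

Let $\mathbb B$ be the real unit ball in $\mathbb C^{n-1}$. If $n=1$, omit the variable $y$ below. For $z=(v,y)\in\mathbb C^2\times\mathbb C^{n-1}$, put
$$\varrho(z)=1-\psi(v)-\operatorname{dist}(y,\mathbb B),\qquad \mathcal D=\{\varrho>0\}.$$
The set $\mathcal D$ is bounded, open and invariant under conjugation. The function $\varrho$ is Lipschitz and at most $1$. It increases at rate at least $c$ along the paths of Lemma 1, taken with $y$ fixed. In particular, these paths stay in $\mathcal D$.

For $\lambda\ge2$ and $0<\rho\le1$, define
$$E_0(\rho)=e^{-\lambda\sqrt\rho},\qquad E_1=-E_0'=\frac{\lambda}{2\sqrt\rho}E_0,\qquad E_2=-E_1'=\frac{1+\lambda\sqrt\rho}{2\rho}E_1 .$$
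These functions are positive and decreasing, and $E_0\le\min(1,E_1)$.

Let $\mathcal X^k$ be the Banach space of holomorphic maps $f:\mathcal D\to\mathbb C^N$ with finite norm
$$\|f\|_k=\sum_{j<k}\sup_{\mathcal D}\frac{|\nabla_z^jf|}{E_0(\varrho)}+\sup_{\mathcal D}\frac{|\nabla_z^kf|}{E_1(\varrho)} .$$
All constants in this section are independent of $\lambda$ and $T$.

For holomorphic $f$ on $\mathcal D$, set
$$I_\mu f(v,y)=\int_0^{h_\mu(v)}f(v-\tau V_\mu,y)\,d\tau ,$$
where $v-\tau V_\mu$ follows the path of Lemma 1. Near a given $v_0$, continuity of the paths and Cauchy's theorem allow us to use a fixed $\tau$-contour, followed by the segment from $h_\mu(v_0)$ to $h_\mu(v)$. Hence $I_\mu f$ is holomorphic, and for every constant vector field $\partial$,
$$\partial I_\mu f=I_\mu\partial f+(\partial h_\mu)\,f\circ\pi_\mu. \tag{7}$$
Since $I_\mu V_\mu f=f-f\circ\pi_\mu$, this gives $V_\mu I_\mu f=f$. Also $I_\mu f=0$ where $h_\mu=0$.

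It follows that $\mathcal I=\sum_\mu I_\mu\Pi_\mu$ satisfies
$$(\partial_s-S\partial_X)\mathcal If=f,\qquad \Pi_{-i}\mathcal If|_{X=0}=0. \tag{8}$$
By the symmetry of the paths, $\mathcal I$ preserves *real* functions, meaning those with $f(v^*,\bar y)=\overline{f(v,y)}$.

**Lemma 2.** *For $k=0,1$ we have $\|\mathcal If\|_{k+1}\le C_*\|f\|_k$, where $C_*$ depends only on $S$ and $n$.*

**Proof.** Since $\varrho$ increases at a uniform rate along the paths,
$$|f|\le E_{j+1}(\varrho)\quad\Longrightarrow\quad|I_\mu f|\le CE_j(\varrho)\qquad(j=0,1). \tag{9}$$

Fix $z$ and put $\rho=\varrho(z)$. On the ball about $z$ of radius $c_1\rho/(1+\lambda\sqrt\rho)$, with $c_1$ small, we have $\varrho\ge\rho/2$ and $\lambda|\sqrt\varrho-\sqrt\rho|\le1$. So $E_1(\varrho)\le CE_1(\rho)$ on this ball. Cauchy's estimate gives
$$|f|\le E_1(\varrho)\quad\Longrightarrow\quad|\nabla_z f|\le CE_2(\varrho). \tag{10}$$
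Finally, $\varrho\circ\pi_\mu\ge\varrho$, so composition with $\pi_\mu$ preserves any bound by $E_j(\varrho)$.

The case $k=0$ follows from (7), (9) and (10).

If $\|f\|_1\le1$, then (7) and (9) give $|I_\mu f|+|\nabla_z I_\mu f|\le CE_0(\varrho)$. Differentiating (7) and applying the case $k=0$ to $\partial f$ gives $|\nabla_z^2I_\mu f|\le CE_1(\varrho)$. ∎

### 3.2 Rescaling

For every $\eta>0$, the matrices $S+\mathcal N$ and $S+\eta\mathcal N$ are similar over $\mathbb R$. After a real linear change of the unknown, we may therefore assume $\gamma^{-1}(A_1-\beta)=S+\eta\mathcal N$. This does not affect $C_*$.

For $0<R\le1/2$ and $0<T\le R^2$, put
$$t=T+R^2(s-1),\quad x_1=R^2\big(\gamma X-\beta(s-1)\big),\quad (x_2,\dots,x_n)=Ry,\quad w=R^{2\ell}U .$$
The system becomes $(\partial_s-S\partial_X)U=G[U]$, where
$$G[U]=R^{2-2\ell}F\big(t,x,R^{2\ell}U,\;R^{2\ell-2}\gamma^{-1}\partial_XU,\;R^{2\ell-1}\partial_yU\big)-(\beta/\gamma+S)\partial_XU .$$
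We have $G[0]=0$. Write $G=G_1+G_2$, where $G_1$ is the linear part:
$$G_1U=\big(\gamma^{-1}(F_{p_1}-\beta)-S\big)\partial_XU+R\sum_{j\ge2}F_{p_j}\partial_{y_{j-1}}U+R^2F_uU .$$
The coefficients are evaluated at $(t,x,0,0)$, and $(t,x)=O(R)$ near $\overline{\mathcal D}$. Thus $G_1$ is $\eta\mathcal N\partial_X$ plus a first-order operator whose coefficients are $O_\eta(R)$ in $C^1(\mathcal D)$.

Since $E_0\le E_1$, we can fix first $\eta$ and then $R$ so that
$$\|G_1U\|_\ell\le(4C_*)^{-1}\|U\|_{\ell+1}. \tag{11}$$

For $U,\tilde U$ in a fixed small ball of $\mathcal X^{\ell+1}$, we claim that
$$\|G_2[U]-G_2[\tilde U]\|_\ell\le C\big(\|U\|_{\ell+1}+\|\tilde U\|_{\ell+1}\big)\|U-\tilde U\|_{\ell+1}. \tag{12}$$

If $\ell=0$, then $G_2[U]=a(z,U)\nabla_zU+a_0(z,U)$, with holomorphic $a=O(|U|)$ and $a_0=O(|U|^2)$. The claim follows from $|U|\le\|U\|_1E_0$, $|\nabla_zU|\le\|U\|_1E_1$ and $E_0\le\min(1,E_1)$.

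If $\ell=1$, then $G_2[U]=\Phi(z,J)$, where $J=(U,\nabla_zU)$ and $\Phi=O(|J|^2)$ is holomorphic. We have $|J|\le C\|U\|_2E_0$ and $|\nabla_zJ|\le C\|U\|_2E_1$. The claim follows from the chain rule, in which $\nabla_zJ$ appears only linearly.

### 3.3 The singular solution

Choose $\mathbf e\ne0$ with $S\mathbf e=-i\mathbf e$. Using the principal square root, put
$$g(\omega)=e^{-6\lambda\sqrt\omega}\quad(\ell=0),\qquad g(\omega)=-\frac{1+6\lambda\sqrt\omega}{18\lambda^2}\,e^{-6\lambda\sqrt\omega}\quad(\ell=1).$$
In both cases $g^{(\ell)}(\omega)=e^{-6\lambda\sqrt\omega}$. Define
$$U^0=g(1-v_+)\,\mathbf e+g(1-v_-)\,\bar{\mathbf e}.$$

For $z\in\mathcal D$ and $\omega=1-v_\pm$, Lemma 1 gives $0<\varrho\le\operatorname{Re}\omega+|\operatorname{Im}\omega|$. Hence $|\arg\omega|<3\pi/4$ and $|\omega|\ge\varrho/2$. Since $\cos(3\pi/8)>1/3$, we get $6\operatorname{Re}\sqrt\omega\ge\sqrt\varrho$.

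So $U^0$ is holomorphic and real, and $\|U^0\|_{\ell+1}\le C_0$. It solves $(\partial_s-S\partial_X)U^0=0$, because $V_{\mp i}v_\pm=0$.

Fix a small $\varepsilon>0$. By Lemma 2, (11) and (12), the map
$$U\mapsto\varepsilon U^0+\mathcal IG[U]$$
is a contraction on the real functions in the closed ball of radius $2\varepsilon C_0$ of $\mathcal X^{\ell+1}$. By (8), its fixed point $U$ solves the system on $\mathcal D$ and satisfies
$$\Pi_{-i}U|_{X=0}=\varepsilon\,g(1-s)\,\mathbf e. \tag{13}$$

Return to the variables $(t,x)$. Recall that $\psi=s$ at real points near $P$. If $r$ and $T_0\le R^2$ are small, it follows that
$$\varrho=(T-t)/R^2\ge4(T-t)\qquad\text{on }[0,T)\times\overline B_r .$$
So $w$ is a real analytic solution there, and the bound on $\|U\|_{\ell+1}$ gives (b).

Since $\varrho$ is Lipschitz, $\varrho\ge T$ when $t=0$ and $x\in\mathbb C^n$ is within distance $cT$ of $B_r$. This gives (a).

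Finally, let $b=(\beta,0,\dots,0)$. Then (13) reads
$$\Pi_{-i}\,w\big(t,(T-t)b\big)=\varepsilon R^{2\ell}\,g\big((T-t)/R^2\big)\,\mathbf e .$$
For $T-t\le\lambda^{-2}$, the exponential factor in $g$ is at least $e^{-6/R}$. This identity and its first $\ell+1$ derivatives in $t$ give (c). ∎

## 4. Proof of Corollary B

**(i)** Choose a cutoff $\chi$ of Gevrey index $\sigma'\in(\sigma,1)$, supported in $B_r$ and equal to $1$ on $B_{r/2}$. Put $h_\lambda=\chi\,w(0,\cdot)$. By (a) and Cauchy's estimates,
$$|\partial^\beta h_\lambda|\le C_T^{|\beta|+1}\,|\beta|!^{1/\sigma'}e^{-\lambda\sqrt T}.$$
Since $\sigma'>\sigma$, this gives the bound on $\|h_\lambda\|_{\sigma,L}$.

Take $T$ so small that $\delta T<r^2/4$. Consider the space-time ball with centre $(T-\lambda^{-2},\lambda^{-2}b)$ and radius $c_1\lambda^{-2}$, where $c_1$ is small. It lies in $\Omega_{T,\delta}$ for large $\lambda$. On this ball, (b) gives $|\nabla w|\le C\lambda^{2-2\ell}$. By (c), $|w|\ge\frac c2\lambda^{-2\ell}$ on the ball, and $|\nabla^\ell w|\ge c$ at its centre. Both lower bounds follow.

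**(ii)** Fix a compact exhaustion $(K_j)$ of the domain of $F$, taken in the variables $(t,x,u)$ if $\ell=0$. Let $\mathcal S_j\subset\mathcal Y$ be the set of data with a solution on $[0,1/j]\times\overline B_{1/j}$ such that:

- its $W^{k,\infty}$ norm is at most $j$;
- $(t,x,u)\in K_j$ if $\ell=0$, and $(t,x,u,\partial_xu)\in K_j$ if $\ell=1$.

Each $\mathcal S_j$ is closed. Indeed, a subsequence of solutions converges in $C^\ell$, and weakly-$*$ in $W^{k,\infty}$. This suffices to pass to the limit in the equation. Every datum with a local $W^{k,\infty}$ solution lies in some $\mathcal S_j$.

Suppose that the first alternative fails. Then some $\mathcal S_j\cap\mathcal O$ has an interior point $h_0$. By density, we may take $h_0$ analytic near $0$. Apply Theorem A to its Cauchy–Kovalevskaya solution $\varphi$.

Fix $\delta$ and any sufficiently small $T$. By (i), $h_0+h_\lambda\in\mathcal S_j\cap\mathcal O$ for large $\lambda$. So this datum has a solution $\tilde u\in W^{k,\infty}(\Omega_{T,\delta})$. It also has the analytic solution $\varphi+w$, whose derivatives of order $\ell+1$ are unbounded on $\Omega_{T,\delta}$ by (c).

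The two solutions therefore differ on $\Omega_{T',\delta}$ for some $T'<T$. On the closure of this smaller lens, $\varphi+w$ is analytic. ∎

## 5. Proof of Theorem C

The notation of this section is independent of §§2–4. Give $\mathbb C^2$ the maximum norm, and put
$$P=\partial_t^2-\Xi\partial_z,\qquad Q\big((u,v),(\tilde u,\tilde v)\big)=(u\tilde v,\;u\overline{\tilde v}).$$
The equation is $PU-Q(U,U)=g$. Adding $W$ to a function $B$ changes the left side by
$$\mathcal M_B(W)=PW-Q(B,W)-Q(W,B)-Q(W,W).$$
Note that $\mathcal M_B(V+W)=\mathcal M_B(V)+\mathcal M_{B+V}(W)$.

### 5.1 Function classes

Introduce an auxiliary angle $\theta\in\mathbb R/2\pi\mathbb Z$. Let $\mathcal P_D$ consist of the smooth functions of $(t,x,y,z)\in K$ and $\theta$ that:

- are polynomials of degree at most $D$ in each of $x,y$;
- are trigonometric polynomials of degree at most $D$ in each of $z,\theta$;
- have finite norm
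$$|f|_D=\sup_{j\ge0}\frac{\sup|\partial_t^jf|}{D^j\,j!^2}.$$

A bound on $|f|_D$ includes the assertion that $f\in\mathcal P_D$. The norm is nonincreasing in $D$. For any first-order partial derivative $\partial$,
$$|f_1f_2|_{2D}\le|f_1|_D|f_2|_D,\qquad|\partial f|_{4D}\le D^2|f|_D. \tag{14}$$
The first inequality follows from Leibniz's rule. The second uses Markov's inequality in $x,y$, Bernstein's inequality in $z,\theta$, and $(j+1)^2\le4^j$ in $t$.

Fix a real cutoff $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$, and $|\chi^{(j)}|\le C^{j+1}j!^2$.

### 5.2 Removing an error at one scale

**Lemma 3.** *For each integer $N\ge1$ there is $D(N)$ such that the following holds for all integers $D\ge D(N)$. Let $B$ and $E$ be independent of $\theta$, with*
$$|B|_D\le D,\qquad\varepsilon:=|E|_D\le D,\qquad E=0\ \text{ for }t\le1/D .$$
*Then there is $W$, independent of $\theta$, with zero mean in $z$ and vanishing for $t\le D^{-2}$, such that*
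$$|W|_{D^9}\le D^2\varepsilon^{1/2},\qquad|E+\mathcal M_B(W)|_{D^9}\le D^{-N}.$$

**Proof.** If $\varepsilon\le D^{-N}$, take $W=0$. Otherwise choose the integer $n_0\in[-1,N)$ with $D^{-n_0-1}<\varepsilon\le D^{-n_0}$.

Write $f=O(D^a)$ if $|f|_{CD}\le CD^a$ for a constant $C$ depending only on $N$. Let $\langle f\rangle$ be the mean in $\theta$.

On functions with $\langle f\rangle=0$, define a right inverse $J$ of $\Xi\partial_\theta$ as follows. Take the mean-zero primitive in $\theta$. Then integrate the first component from $x=0$ and the second from $y=0$. The operator $J$ preserves each class $O(D^a)$.

Put $\Lambda_n=2^{N+1-n}D^7$. For $n=n_0,\dots,N+1$ we construct $W_n$ such that
$$\langle W_n\rangle=0,\qquad W_n=O(D^{1-n_0/2}),\qquad R_n:=E+\mathcal M_B(W_n)-\Lambda_n\Xi\partial_\theta W_n=O(D^{-n}).$$
Both $W_n$ and $R_n$ will vanish for $t\le2^{n_0-n}/D$. Start with $W_{n_0}=0$.

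Suppose that $W_n$ is given, with $n\le N$. Replace $\theta$ by $2\theta$ in $W_n$ and $R_n$, keeping their names. They are now $\pi$-periodic in $\theta$, and the formula for $R_n$ holds with $\Lambda:=\Lambda_{n+1}$ in place of $\Lambda_n$. Put
$$LY=PY-Q(B+W_n,Y)-Q(Y,B+W_n).$$
By (14), $L$ maps $O(D^a)$ to $O(D^{a+4})$. Adding $Y$ to $W_n$ changes the residual by $LY-\Lambda\Xi\partial_\theta Y-Q(Y,Y)$.

Call a function *odd* if it changes sign under $\theta\mapsto\theta+\pi$. Odd functions have mean zero, and both $L$ and $J$ preserve oddness.

*The mean part of $R_n$.* Expand in Chebyshev polynomials:
$$\langle R_n\rangle=\sum_{1\le k\le CD}(a_k,b_k)(t,y,z)\,T_{k-1}(x).$$
The integral formula for the coefficients gives $a_k,b_k=O(D^{-n})$, uniformly in $k$. Define
$$Z_0=\begin{pmatrix}D^{n/2}\sum_k\big(a_ke^{-i(2k-1)\theta}+b_ke^{i(2k-1)\theta}\big)\\[4pt] D^{-n/2}\,\chi(2^{n-n_0+1}Dt)\sum_kT_{k-1}(x)\,e^{i(2k-1)\theta}\end{pmatrix}.$$
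Then $Z_0$ is odd, and $Z_0=O(D^{1-n/2})$. Its first component does not depend on $x$, and its second does not depend on $y$. The cutoff equals $1$ on the support of $R_n$. Therefore
$$\Xi Z_0=0,\qquad\langle Q(Z_0,Z_0)\rangle=\langle R_n\rangle. \tag{15}$$

Put $Z_{j+1}=\Lambda^{-1}JLZ_j$ and $Z=\sum_{j=0}^{N+2}Z_j$. Each $Z_j$ is odd, so this recursion is well defined. We have $Z_j=O(D^{1-n/2-3j})$, and the sum telescopes:
$$(L-\Lambda\Xi\partial_\theta)Z=LZ_{N+2}=O(D^{-n-1}).$$

*The oscillating part.* By (15), the function $H=R_n-Q(Z_0,Z_0)$ has mean zero. Also $H=O(D^{2-n})$. Put
$$Y=\Lambda^{-1}JH=O(D^{-5-n}),\qquad W_{n+1}=W_n+Z+Y .$$
Then
$$R_{n+1}=LZ_{N+2}+LY+Q(Z_0,Z_0)-Q(Z+Y,Z+Y).$$
Since $Z+Y-Z_0=O(D^{-2-n/2})$, we get $R_{n+1}=O(D^{-n-1})$. The conditions on the size, mean and support of $W_{n+1}$ also hold. This completes the induction.

Finally, let $W=W_{N+1}|_{\theta=D^7z}$. By the chain rule,
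$$E+\mathcal M_B(W)=R_{N+1}|_{\theta=D^7z}.$$
For large $D$, both functions lie in $\mathcal P_{D^9}$ and vanish for $t\le D^{-2}$. The mean of $W$ in $z$ is zero, because $\langle W_{N+1}\rangle=0$ and $D^7$ exceeds the $z$-degree of $W_{N+1}$. The norm of $W$ is at most $CD^{1-n_0/2}\le D^2\varepsilon^{1/2}$. The norm of the residual is at most $CD^{-N-1}\le D^{-N}$. ∎

### 5.3 The iteration

The equation and the data determine a formal Taylor series in $t$. By Borel's lemma, there is $U_*\in C^\infty(K)$ with the given Cauchy data such that
$$f=PU_*-Q(U_*,U_*)-g$$
is flat at $t=0$. We construct a smooth flat $V$ with $f+\mathcal M_{U_*}(V)=0$.

Let $D_0$ be a large even integer, and put $D_{q+1}=2D_q^9\le D_q^{10}$. Choose nondecreasing integers $N_q\to\infty$ with $D_q\ge D(N_q)$. By increasing $D_0$, we can make $N_0$ as large as we wish.

*Approximating $U_*$ and $f$.* Let $S_D$ truncate the Chebyshev expansion in $(t,x,y)$ and the Fourier expansion in $z$ at degree $D^{1/4}$. Put
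$$B_q=S_{D_q}U_*,\qquad f_q=\chi(D_q^{1/2}t)\,S_{D_q}f .$$
For $M\ge1$, let $a_M$ denote a quantity of the form $C_M(\|U_*\|_{C^{m(M)}}+\|f\|_{C^{m(M)}})$. Here $C_M$ and $m(M)$ depend only on $M$, and may increase from line to line.

The expansion coefficients of a smooth function decay rapidly, and $f$ is flat. Hence
$$\|B_q-U_*\|_{C^M}+\|f_q-f\|_{C^M}\le a_MD_q^{-M}. \tag{16}$$
Markov's inequality in $t$ gives, for all $j$,
$$\sup|\partial_t^jB_q|+\sup|\partial_t^jf_q|\le a_1(CD_q^{1/2})^j\,j!^2. \tag{17}$$
For large $D_0$, it follows that $|B_q|_{D_q}+|f_q|_{D_q}\le a_1$ and
$$|B_{q+1}-B_q|_{D_q^9}+|f_{q+1}-f_q|_{D_q^9}\le a_MD_{q+1}^{-M}. \tag{18}$$
To obtain (18), use (17) for derivatives of order $j\ge3M$. For $j<3M$, use (16) with $10M$ in place of $M$.

*The induction.* Require also $D_0\ge2(1+a_1)$. Put $V_0=0$ and
$$E_q=f_q+\mathcal M_{B_q}(V_q),\qquad\varepsilon_q=|E_q|_{D_q}.$$
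Apply Lemma 3 with $(D,N,B,E)=(D_q,N_q,B_q+V_q,E_q)$. Call the resulting correction $W_q$, and put $V_{q+1}=V_q+W_q$.

We check that the hypotheses of the lemma persist. They hold for $q=0$, where $\varepsilon_0\le a_1$. Suppose that they hold up to step $q$. Then $|V_{q+1}|_{D_q^9}\le\sum_{j\le q}D_j^{5/2}\le D_q^3$. With $\dot B=B_{q+1}-B_q$, we have
$$E_{q+1}=\big[E_q+\mathcal M_{B_q+V_q}(W_q)\big]+f_{q+1}-f_q-Q(\dot B,V_{q+1})-Q(V_{q+1},\dot B).$$
By (14) and (18), for every $M$,
$$\varepsilon_{q+1}\le D_q^{-N_q}+a_MD_{q+1}^{1-M}. \tag{19}$$
Taking $M=1$ gives $\varepsilon_{q+1}\le D_{q+1}$. Also $|B_{q+1}+V_{q+1}|_{D_{q+1}}\le a_1+D_q^3\le D_{q+1}$, and $E_{q+1}=0$ for $t\le1/D_{q+1}$. So the induction continues.

By (14) and Lemma 3,
$$\|W_q\|_{C^k}\le C_kD_q^{18k+2}\varepsilon_q^{1/2}. \tag{20}$$

**Proof of (a).** By (19), $\varepsilon_q$ decays faster than every power of $D_q$. So by (20), $V=\sum_qW_q$ converges in $C^\infty(K)$. Each $W_q$ vanishes near $t=0$, so $V$ is flat there. Letting $q\to\infty$ in the definition of $E_q$ gives $f+\mathcal M_{U_*}(V)=0$. Thus $U=U_*+V$ solves (2).

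**Proof of (b).** If $a=0$, take $U=0$. Otherwise put $M=36k+7$.

The Taylor coefficients of $U_*$ are differential polynomials without constant term in $g,h_0,h_1$ and their conjugates. In Borel's construction, keep sufficiently many initial terms without cutoffs. The remaining tail can be made arbitrarily small in any one prescribed $C^j$ norm. Hence, for $m=m(k)$ large, we can arrange
$$\|U_*\|_{C^k}+a_1+a_M\le C(k,A)\,a .$$

Let $\eta=(\frac12-\alpha)/(18k+2)$. Choose $D_0$ between $C_0a^{-\eta}$ and $2C_0a^{-\eta}$. Take $C_0=C_0(k,\alpha,A)\ge1$ so large that all earlier conditions hold and
$$N_0/2\ge10(18k+2)+1/(2\eta).$$
Then (19) and (20) give
$$\|W_0\|_{C^k}\le Ca^{1/2-\eta(18k+2)}=Ca^\alpha,$$
$$\sum_{q\ge1}\|W_q\|_{C^k}\le C\sum_{q\ge0}\big(D_q^{-1/(2\eta)}+a^{1/2}D_{q+1}^{-1}\big)\le Ca^{1/2}.$$
Since $a\le A$, this proves (b).

**Proof of (c).** Run the construction with $g=0$ and $U_*=(e^{-1/t},0)$. Every $W_q$ has zero mean in $z$. So the solution $U_*+V$ has zero Cauchy data, while the mean in $z$ of its first component is $e^{-1/t}$. ∎
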